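\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bC}{\mathbb C}
\newcommand{\bF}{\mathbb F}
\newcommand{\LG}{L^1(G,\omega)}
\newcommand{\Li}{L^\infty(G,1/\omega)}

\begin{document}

\title[Weakly amenable Beurling algebras]{Weakly amenable Beurling algebras and the geometry of conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterize weak amenability of the Beurling algebra $L^1(G,\omega)$ by two conditions on $G$ and $\omega$: a bound for the cost of joining conjugate elements by cyclic permutations, and the absence of certain homomorphisms on centralizers. The characterization covers all discrete groups, all second countable groups with locally closed conjugacy classes, and all proper weights on second countable groups. We use it to construct, on the free group $\mathbb F_2$, a weight tending to infinity whose Beurling algebra is weakly amenable. Such weights also exist on every countable acylindrically hyperbolic group with trivial finite radical, on $SL_n(\mathbb Z)$ for $n\ge3$, and on the integer Heisenberg group. We extend the Bade--Curtis--Dales theorem on polynomial weights to all compactly generated groups. Finally, we settle two problems left open by Shepelska and Zhang: weak amenability of Beurling algebras is preserved by tensor products, and it is not inherited by quotient groups.
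\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a locally compact group with unit $e$ and a fixed left Haar measure. By a \emph{weight} on $G$ we mean a continuous function $\omega\colon G\to(0,\infty)$ such that $\omega(xy)\le\omega(x)\omega(y)$. The \emph{Beurling algebra} $\LG$ is the convolution algebra of all functions $f$ with $\|f\|_\omega=\int|f|\,\omega<\infty$. Its dual is $\Li=\{f: f/\omega\in L^\infty(G)\}$. We put
\[
\Omega(x)=\omega(x)\omega(x^{-1})\quad(x\in G).
\]
The weight is \emph{diagonally bounded} if $\Omega$ is bounded, \emph{proper} if all the sets $\{\Omega\le T\}$ are compact, and \emph{symmetric} if $\omega(x^{-1})=\omega(x)$ for all $x$.

A Banach algebra $A$ is \emph{weakly amenable} when all bounded derivations $A\to A^*$ are inner. Every group algebra has this property \cite{Jo,DG}, and so does $\LG$ if $\omega$ is diagonally bounded \cite{Po}. The first result on growing weights is due to Bade, Curtis and Dales \cite{BCD}: for $\alpha\ge0$, the algebra $\ell^1(\bZ,(1+|n|)^\alpha)$ is weakly amenable exactly when $\alpha<1/2$. The Abelian case was completed by Gr\o nb\ae k for discrete groups and by Zhang in general.

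\begin{theorem}[\cite{Gr,Zh}]\label{abelian}
For Abelian $G$, the algebra $\LG$ is weakly amenable if and only if zero is the only continuous homomorphism $\Phi\colon G\to\bR$ with $\Phi/\Omega$ bounded.
\end{theorem}

The non-commutative case is the first open problem listed in \cite{Zh}. Shepelska and Zhang \cite{SZ} described the derivations by kernels on $G\times G$, and Mehdipour and Rejali \cite{MR} restated weak amenability as innerness of all these kernels. For discrete groups, characterizing conditions were given in Borwick's thesis \cite{Bo}, which we know through \cite{MR,SZ}. For particular groups the results have been negative. Shepelska \cite{Sh} proved that, within several classes of weights on the free group $\bF_2$, only the diagonally bounded ones give weakly amenable algebras. Various polynomial weights on the Heisenberg group and on the $ax+b$ group were ruled out in \cite{SZ}, where it was also pointed out that no non-trivial non-commutative example was known.

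Our starting point is to charge the price $\omega(x)\omega(y)$ for replacing $xy$ by $yx$. Let $d(u,v)$ be the infimum of the total price of passing from $u$ to a conjugate element $v$ by such moves. After a preparatory lemma in Section~\ref{inner}, we prove in Section~\ref{criteria} that $\LG$ is weakly amenable if and only if there is a constant $C$ such that, for almost every $z\in G$,
\[
d(u,v)\le C\bigl(\omega(u)+\omega(v)\bigr)\quad(u,v\text{ conjugate to }z),
\]
and a condition like that of Theorem~\ref{abelian} holds on the centralizer of $z$ (Theorem~\ref{main}). This is proved for discrete groups, for second countable groups with locally closed conjugacy classes, and for proper weights on arbitrary second countable groups. The second class contains the algebraic groups over local fields of characteristic zero \cite[Theorem~3.1.3]{Zi}. The conditions are sufficient on every $\sigma$-compact group. They are not necessary in that generality (Example~\ref{shift}), and we do not obtain a characterization of this kind for all locally compact groups.

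For discrete groups, the idea of treating conjugacy classes and centralizers separately is not new. It underlies Burghelea's computation of the Hochschild homology of group rings \cite{Bu}, and it appears in the criteria of \cite{Bo} and \cite[Section~2]{SZ}. Our contribution is to replace the search for test functions by the quantity $d$, to carry the result over to non-discrete groups, and to use it to produce weakly amenable algebras.

In Section~\ref{word} we treat polynomial and subexponential weights on an arbitrary non-compact, compactly generated group. In particular, for $\alpha>0$ the algebra $L^1(G,(1+|x|)^\alpha)$ is weakly amenable if and only if $\alpha<1/2$ and the centralizers in $G$ are uniformly cocompact. For a finitely generated group the last condition says that the centre has finite index.

This result and those of \cite{Sh} suggest that on a free group only diagonally bounded weights can be weakly amenable. In Section~\ref{free} we show that this is false. \emph{There is a symmetric weight $\omega$ on $\bF_2$, tending to infinity, such that $\ell^1(\bF_2,\omega)$ is weakly amenable.} The construction works for a large class of countable groups (Theorem~\ref{exist} and Proposition~\ref{Sgroups}).

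Section~\ref{hered} deals with two questions from \cite{SZ}. For arbitrary locally compact groups we show that $L^1(G_1,\omega_1)\widehat\otimes L^1(G_2,\omega_2)$ is weakly amenable exactly when both factors are. We also show that weak amenability need not pass from $\LG$ to the Beurling algebra of a quotient group.

\section{Inner derivations of $L^1(G,\omega)$}\label{inner}

We write $A=\LG$ and $z^g=g^{-1}zg$. The conjugacy class and the centralizer of $z$ are denoted by $C_z$ and $Z(z)$.

By \cite[Lemma~2.1]{SZ}, the formula $\la b,Da\ra=\iint\alpha(x,y)a(x)b(y)\,dx\,dy$ identifies the bounded derivations $D\colon A\to A^*$ with the functions $\alpha\in L^\infty(G\times G,1/(\omega\times\omega))$ that satisfy $\alpha(xy,w)=\alpha(x,yw)+\alpha(y,wx)$ locally almost everywhere. The norms of $D$ and $\alpha$ agree. For the function $c(z,x)=\alpha(x,x^{-1}z)$ these conditions read
\begin{equation}\label{cocycle}
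c(z,xy)=c(z,x)+c(z^x,y),\qquad |c(z,x)|\le\|D\|\,\omega(x)\omega(x^{-1}z).
\end{equation}
We call $c$ the \emph{cocycle} of $D$. The inner derivation implemented by $f\in\Li$ has the cocycle $f(z)-f(z^x)$.

We also need a version of $c$ that is defined for each individual $x$. The derivation $D$ extends uniquely to a bounded derivation $\tilde D\colon M(G,\omega)\to A^*$ on the weighted measure algebra; see the proof of \cite[Theorem~3.1]{Zh}. For $a,b\in A$ the function $x\mapsto\la b,\tilde D\delta_x\ra$ is continuous, and
\begin{equation}\label{integral}
\la b,Da\ra=\int a(x)\la b,\tilde D\delta_x\ra\,dx .
\end{equation}
Put $c_x(z)=(\tilde D\delta_x)(x^{-1}z)$. Then $c_x\in\Li$, and for all $x,y\in G$ we have
\begin{equation}\label{cx}
c_{xy}(z)=c_x(z)+c_y(z^x)\quad(\text{locally a.e. }z).
\end{equation}

The next lemma adapts the lattice argument of Despi\'c and Ghahramani \cite{DG}.

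\begin{lemma}\label{innerlemma}
For a bounded derivation $D\colon A\to A^*$ the following are equivalent.
\begin{enumerate}
\item[(i)] $D$ is inner.
\item[(ii)] For some $K$, $|c(z,x)|\le K(\omega(z)+\omega(z^x))$ for locally almost all $(z,x)$.
\item[(iii)] For some $K$ and every $x$, $|c_x(z)|\le K(\omega(z)+\omega(z^x))$ for locally almost all $z$.
\end{enumerate}
If $A$ is weakly amenable, there is a constant $K_0$ such that {\rm(ii)} and {\rm(iii)} hold with $K=K_0\|D\|$ for every $D$.
\end{lemma}

\begin{proof}
If $f$ implements $D$, then (ii) and (iii) hold with $K=\|f\|$. So the last assertion follows from the open mapping theorem.

Assume (ii), and let $b$ be continuous with compact support. By \eqref{integral}, $\la b,\tilde D\delta_x\ra=\int\alpha(x,y)b(y)\,dy$ for locally almost all $x$. Hence
\[
|\la b,\tilde D\delta_x\ra|\le K\int|b(y)|\bigl(\omega(xy)+\omega(yx)\bigr)\,dy .
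\]
Both sides are continuous in $x$, so this holds for every $x$. This gives (iii).

Assume (iii). We may treat real and imaginary parts separately, so let the $c_x$ be real. The functions $z\mapsto c_g(z)-K\omega(z^g)$, $g\in G$, are bounded above by $K\omega$. Let $f$ be their supremum in the order complete lattice of real elements of $\Li$. By \eqref{cx},
\[
c_{xg}(z)-K\omega(z^{xg})=c_x(z)+\bigl[c_g(z^x)-K\omega((z^x)^g)\bigr].
\]
Conjugation by $x$ is a lattice automorphism, so taking the supremum over $g$ yields $f(z)=c_x(z)+f(z^x)$. By \eqref{integral}, $f$ implements $D$.
\end{proof}

\begin{remark}\label{subgroup}
If the estimate in (iii) is known only for $x$ in a subgroup $N$, the supremum over $g\in N$ gives $f\in\Li$ with $c_x(z)=f(z)-f(z^x)$ for all $x\in N$.
\end{remark}

We shall twice use the spectral radius $r(z)=\lim_n\omega(z^n)^{1/n}$. It is a Borel function that is constant on conjugacy classes. Since $1\le\omega(z^n)\omega(z^{-1})^n$, it satisfies
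\begin{equation}\label{radius}
1/\omega(z^{-1})\le r(z)\le\omega(z).
\end{equation}

\section{Criteria for weak amenability of $L^1(G,\omega)$}\label{criteria}

Interchanging the factors in either of the products $z=x\cdot x^{-1}z$ and $z=zx\cdot x^{-1}$ turns $z$ into $z^x$. We therefore define the cost of conjugating $z$ by $x$ as
\[
\kappa(z,x)=\min\bigl\{\omega(x)\omega(x^{-1}z),\ \omega(x^{-1})\omega(zx)\bigr\}.
\]
This function is continuous and satisfies $\kappa(z^x,x^{-1})=\kappa(z,x)$. Submultiplicativity gives
\begin{equation}\label{kappa}
\max\Bigl\{\omega(z),\ \omega(z^x),\ \frac{\Omega(x)}{\omega(z^{-1})}\Bigr\}\le\kappa(z,x)\le\Omega(x)\omega(z).
\end{equation}
For $z,g\in G$ let
\[
\|g\|_z=\inf\Bigl\{\sum_{i=1}^n\kappa(z^{x_1\cdots x_{i-1}},x_i):\ n\ge1,\ x_1\cdots x_n=g\Bigr\}.
\]
Then $\|g^{-1}\|_{z^g}=\|g\|_z$ and $\|gh\|_z\le\|g\|_z+\|h\|_{z^g}$. The function $g\mapsto\|g\|_z$ is an infimum of continuous functions, so it is upper semicontinuous. Finally, put
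\[
d(u,v)=\inf\{\|g\|_u: u^g=v\},
\]
with $d(u,v)=\infty$ when $u$ and $v$ are not conjugate. Equivalently, $d(u,v)$ is the infimum of $\sum_i\omega(x_i)\omega(y_i)$ over all \emph{chains}
\begin{equation}\label{chain}
u=x_1y_1,\quad y_1x_1=x_2y_2,\quad\dots,\quad y_nx_n=v .
\end{equation}
The function $d$ is symmetric and satisfies the triangle inequality. Note that $d(u,u)\le\omega(e)\omega(u)$.

We consider two conditions on a point $z\in G$. The first involves a constant $C$.
\begin{enumerate}
\item[(C)] $d(u,v)\le C(\omega(u)+\omega(v))$ for all $u,v\in C_z$.
\item[(H)] Zero is the only homomorphism $\Phi\colon Z(z)\to\bR$ such that $|\Phi(k)|\le\|k\|_z$ for all $k\in Z(z)$.
\end{enumerate}
By \eqref{kappa} we have $\|k^n\|_z\le\Omega(k^n)\omega(z)$. Thus (H) holds at every point if
\begin{equation}\label{slow}
\inf_{n\ge1}\Omega(k^n)/n=0\quad(k\in G).
\end{equation}

\begin{theorem}\label{main}
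Let $\omega$ be a weight on a locally compact group $G$, and suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $G$ is discrete;
\item[(b)] $G$ is second countable and its conjugacy classes are locally closed;
\item[(c)] $G$ is second countable and $\omega$ is proper.
\end{enumerate}
Then $\LG$ is weakly amenable if and only if there is a constant $C$ such that {\rm(C)} and {\rm(H)} hold at almost every $z\in G$. The ``if'' part is true for every $\sigma$-compact group.
\end{theorem}

In a discrete group ``almost every'' means ``every''. If $G$ is Abelian, (C) is trivial and \eqref{kappa} shows that (H) is the condition of Theorem~\ref{abelian}. If $\Omega$ is bounded, both conditions follow from \eqref{kappa}.

Until the theorem is proved, $G$ is discrete or $\sigma$-compact. We call a Borel function $F\colon G\to\bR$ \emph{$z$-admissible} if
\begin{gather}
|F(gx)-F(g)|\le\kappa(z^g,x)\quad(g,x\in G),\label{lip}\\
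F(kg)-F(g)=F(k)-F(e)\quad(k\in Z(z),\ g\in G).\label{equiv}
\end{gather}
We say that it is \emph{$K$-controlled} if $|F(g)-F(h)|\le K(\omega(z^g)+\omega(z^h))$ for all $g,h\in G$. The following lemma solves our problem on a single conjugacy class.

\begin{lemma}\label{oneclass}
If {\rm(C)} and {\rm(H)} hold at $z$, then every $z$-admissible function is $C$-controlled. Conversely, if every $z$-admissible function is $K$-controlled, then {\rm(C)} and {\rm(H)} hold at $z$, with $C=K+\omega(e)$.
\end{lemma}

\begin{proof}
Let $F$ be $z$-admissible. Summing \eqref{lip} gives $|F(gx)-F(g)|\le\|x\|_{z^g}$. By \eqref{equiv}, $\Phi(k)=F(k)-F(e)$ is a homomorphism on $Z(z)$, and it is dominated by $\|k\|_z$. If (H) holds, then $\Phi=0$, so $F(g)$ depends only on $z^g$. It follows that $|F(g)-F(h)|\le d(z^g,z^h)$, and (C) gives the first assertion.

For the converse fix $h\in G$. The function
\[
F(g)=d(z^h,z^g)=\inf_{k\in Z(z)}\|h^{-1}kg\|_{z^h}
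\]
is upper semicontinuous and $z$-admissible, and $F(h)\le\omega(e)\omega(z^h)$. This proves (C). Next let $\Phi\colon Z(z)\to\bR$ be a homomorphism with $|\Phi(k)|\le\|k\|_z$, and put
\[
F(g)=\inf_{k\in Z(z)}\bigl\{\Phi(k)+\|k^{-1}g\|_z\bigr\}.
\]
Since $-\Phi(k)\le\|k^{-1}\|_z\le\|k^{-1}g\|_z+\|g\|_z$, this infimum is finite. It is upper semicontinuous. The triangle inequality and the symmetry of $\kappa$ give \eqref{lip}, and $F(kg)=\Phi(k)+F(g)$ for $k\in Z(z)$. So $F$ is $z$-admissible, whence $|\Phi(k)|\le2K\omega(z)$. A bounded homomorphism is zero.
\end{proof}

To remove null sets we fix a continuous, compactly supported $\varphi\ge0$ with $\int\varphi=1$. Let $M$ be the maximum of $\Omega$ on its support.

\begin{lemma}\label{smooth}
Let $z\in G$ and let $F\colon G\to\bR$ be a Borel function. Suppose that
\[
|F(gx)-F(g)|\le\omega(x)\omega(x^{-1}z^g)\quad(\text{a.e. }(g,x)),
\]
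and that $g\mapsto F(kg)-F(g)$ is almost everywhere constant for each $k\in Z(z)$. Put $F^*(g)=\int F(gx)\varphi(x)\,dx$. Then $F^*/(1+2M)$ is continuous and $z$-admissible, and
\begin{equation}\label{close}
|F^*(g)-F(g)|\le M\omega(z^g)
\end{equation}
for almost every $g$. If $F$ is $z$-admissible, \eqref{close} holds for every $g$.
\end{lemma}

\begin{proof}
The hypothesis makes $F$ locally essentially bounded, so $F^*$ is continuous. The inequality $\omega(x)\omega(x^{-1}z^g)\le\Omega(x)\omega(z^g)$ gives both statements about \eqref{close}. Now $\omega(z^g)$ and $\omega(z^{gx})$ are at most $\omega(x)\omega(x^{-1}z^g)$. Therefore
\[
|F^*(gx)-F^*(g)|\le(1+2M)\,\omega(x)\omega(x^{-1}z^g)
\]
almost everywhere, and hence everywhere. Applying this to the pairs $(g,x)$ and $(gx,x^{-1})$, we obtain \eqref{lip} for $F^*/(1+2M)$. Condition \eqref{equiv} follows by integrating $F(kgx)-F(gx)$ against $\varphi(x)$.
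\end{proof}

For proper weights, condition (C) is forced at every point.

\begin{proposition}\label{proper}
Suppose that $\omega$ is proper and $\LG$ is weakly amenable. Then {\rm(C)} holds at every $z\in G$ with one constant $C$, and all conjugacy classes are closed.
\end{proposition}

\begin{proof}
We first show that $d$ is lower semicontinuous. Let $z$ lie in a compact set $Q$, put $z_i=z^{x_1\cdots x_i}$, and suppose that $\sum_{i=1}^n\kappa(z_{i-1},x_i)\le T$. By \eqref{kappa} and \eqref{radius}, each term is at least $r(z)\ge1/\omega(z^{-1})$. So $n$ is bounded in terms of $Q$ and $T$. Moreover,
\[
\Omega(x_i)\le T\omega(z_{i-1}^{-1}),\qquad\omega(z_i^{-1})\le\Omega(x_i)\omega(z_{i-1}^{-1}).
\]
By induction and properness, all the $x_i$ lie in a compact set that depends only on $Q$ and $T$. Hence the set of pairs joined at a total cost at most $T$ is closed in $G\times G$. Intersecting these sets over $T>T_0$, we see that $\{d\le T_0\}$ is closed.

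Let $K_0$ be as in Lemma~\ref{innerlemma}. Suppose that $v=u^{x_0}\ne u$ and
\[
d(u,v)>T>K_0(\omega(u)+\omega(v)).
\]
Choose disjoint open sets $U\ni u$ and $V\ni v$ with $d>T$ on $U\times V$. Define $\psi=0$ on $U$, and
\[
\psi(w)=\min\Bigl\{T,\ \inf_{u'\in U}d(w,u')\Bigr\}\quad(w\notin U).
\]
For fixed conjugating elements $x_1,\dots,x_n$, the total cost and the end point depend continuously on the starting point. So $\psi$ is upper semicontinuous. Also $|\psi(w)-\psi(w^x)|\le\kappa(w,x)$. Thus $\psi(w)-\psi(w^x)$ is the cocycle of a derivation of norm at most $1$. Its modulus equals $T$ on a neighbourhood of $(u,x_0)$, which contradicts Lemma~\ref{innerlemma}. This proves (C) with $C=\max\{K_0,\omega(e)\}$.

If $v$ is in the closure of $C_u$, lower semicontinuity now gives $d(u,v)\le C(\omega(u)+\omega(v))<\infty$. So $v\in C_u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
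\emph{Sufficiency.} Let $c$ be a Borel version of the cocycle of a derivation of norm at most $1$. We may assume that $c$ is real. The map $(z,g,x)\mapsto(z^g,g,x)$ preserves null sets. So by \eqref{cocycle} and Fubini's theorem, almost every $z$ has the property that
\[
c(z,gx)-c(z,g)=c(z^g,x),\qquad|c(z^g,x)|\le\omega(x)\omega(x^{-1}z^g)\quad(\text{a.e. }(g,x)).
\]
Fix such a $z$ at which (C) and (H) hold, and let $F(g)=c(z,g)$. For $k\in Z(z)$ we have $z^{kg}=z^g$, and so
\[
F(kgx)-F(kg)=F(gx)-F(g)\quad(\text{a.e. }(g,x)).
\]
This means that $F(k\,\cdot)-F$ is almost everywhere constant. By Lemmas~\ref{smooth} and~\ref{oneclass}, with $K=(1+2M)C+M$,
\[
|c(z^g,x)|\le K\bigl(\omega(z^g)+\omega(z^{gx})\bigr)\quad(\text{a.e. }(g,x)).
\]
This estimate thus holds for almost all $(z,g,x)$. Fixing a suitable $g$ gives condition (ii) of Lemma~\ref{innerlemma}, so the derivation is inner.

\emph{Necessity.} Let $\LG$ be weakly amenable and let $K_0$ be as in Lemma~\ref{innerlemma}. By Proposition~\ref{proper}, case (c) is contained in case (b). Let $Y$ be the set of pairs $(z,F)$ such that $F$ is continuous, $z$-admissible and not $K_0$-controlled. Let $E$ be the projection of $Y$ to $G$. It is invariant under conjugation, because $(z,F)\in Y$ implies $(z^a,F(a\,\cdot))\in Y$.

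It suffices to show that $E$ is null. Indeed, if $z\notin E$, then by Lemma~\ref{smooth} every $z$-admissible function is $((1+2M)K_0+M)$-controlled, and Lemma~\ref{oneclass} applies.

For each conjugacy class contained in $E$ choose a pair $(t,F)\in Y$ with $t$ in that class, and define
\begin{equation}\label{glue}
c(t^g,x)=F(gx)-F(g)\quad(g,x\in G).
\end{equation}
This is well defined by \eqref{equiv}. Put $c(z,x)=0$ for $z\notin E$. Then $c$ satisfies the identity in \eqref{cocycle} everywhere, and $|c|\le\kappa$.

In case (b) we must make these choices measurably. Give $C(G,\bR)$ the compact-open topology, which is Polish. In $G\times C(G,\bR)$, condition \eqref{lip} is closed, and the failure of $K_0$-control is open. The set on which \eqref{equiv} fails is the projection of an $F_\sigma$ set along the $\sigma$-compact space $G\times G$, so it is $F_\sigma$. Hence $Y$ is Borel and $E$ is analytic. Let $(U_n)$ be a base for $G$, and put
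\[
\pi(z)=\{n:C_z\cap U_n\ne\emptyset\}\in2^{\mathbb N}.
\]
This Borel map separates conjugacy classes, since two locally closed classes with the same closure must meet.

The Jankov--von Neumann theorem states that an analytic subset of a product of Polish spaces has a universally measurable section over its projection \cite[Theorems~18.1 and~21.10]{Ke}. Apply it to $\{(\pi(t),t,F):(t,F)\in Y\}$ and to $\{(t,z,g):t^g=z\}$, and compose the resulting maps. We obtain a universally measurable map $z\mapsto(t,F,g)$ on $E$ such that $(t,F)\in Y$ depends only on $C_z$ and $t^g=z$. With this choice $c$ is measurable.

In either case, $c$ is the cocycle of a derivation of norm at most $1$. By Lemma~\ref{innerlemma} and Fubini's theorem, almost every $z$ satisfies
\[
|c(z^g,x)|\le K_0\bigl(\omega(z^g)+\omega(z^{gx})\bigr)\quad(\text{a.e. }(g,x)).
\]
Suppose such a $z$ lies in $E$. By \eqref{glue} both sides are continuous in $(g,x)$, so the inequality holds for all $(g,x)$. Then the function $F$ chosen for $C_z$ is $K_0$-controlled, contrary to the definition of $Y$. Therefore $E$ is null.
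\end{proof}

The next example shows that the exceptional null set in Theorem~\ref{main} is needed.

\begin{example}
Let $G=\{(a,b):a\in\mathbb Q_p^\times,\ b\in\mathbb Q_p\}$ be the $p$-adic $ax+b$ group. Let $\nu(a,b)$ be the valuation of $a$, and $\omega=(1+|\nu|)^\alpha$ with $\alpha>0$. If $z=(a,b)$ with $a\ne1$, any two elements of $C_z$ are conjugate by a translation, so (C) holds with $C=1$. For $\alpha<1/2$, (H) follows from \eqref{slow}. For $\alpha\ge1/2$, \eqref{kappa} gives $|\nu(g)|\le\omega(z^{-1})\|g\|_z$. Since $\nu$ does not vanish on $Z(z)\cong\mathbb Q_p^\times$, (H) fails. Thus $\LG$ is weakly amenable exactly when $\alpha<1/2$. On the class of $(1,1)$, however, $\omega=1$ and $d$ is unbounded.
\end{example}

The necessity part of Theorem~\ref{main} does require some hypothesis.

\begin{example}\label{shift}
Let $G=L\rtimes\bZ^2$, where $\bZ^2$ acts by shifts on the compact group $L=(\bZ/2\bZ)^{\bZ^2}$. Let $\omega(l,m,n)=(1+|m|)^{1/3}$. Almost every $z\in L$ has trivial stabilizer in $\bZ^2$. For such $z$ we have $d(z,z^{(0,m,0)})\ge|m|^{2/3}$, while $\omega=1$ on $C_z$. So (C) fails on a set of positive measure.

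Nevertheless $\LG$ is weakly amenable. Let $N$ be the normal subgroup $\{m=0\}$. By Remark~\ref{subgroup}, after subtracting an inner derivation we may assume that $c_u=0$ for $u\in N$. Applying \eqref{cx} to $ux=xu^x$ shows that each $c_x$ is invariant under conjugation by $N$. This action is ergodic on every coset of $L$. On $L$ itself it contains a Bernoulli shift. On $L\gamma$ with $\gamma\in\bZ^2\setminus\{0\}$ it contains all translations, since $(1-\gamma)L=L$. So $c_x$ is constant on each coset. By \eqref{cx} the constant is an additive function of $x$, and it is $O(\Omega(x))$. It vanishes by \eqref{slow}.
\end{example}

\section{Weights defined by word length}\label{word}

Let $G$ be compactly generated, and let $|x|$ be the word length with respect to a compact symmetric generating neighbourhood of $e$. Let $\rho\colon[0,\infty)\to[0,\infty)$ be increasing, concave and unbounded, with $\rho(0)=0$ and $\rho(t)/t\to0$ as $t\to\infty$. We consider
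\[
\omega(x)=e^{\rho(|x|)}.
\]
This includes $(1+|x|)^\alpha$ for $\alpha>0$ and $e^{|x|^\beta}$ for $0<\beta<1$. The function $\omega$ lies between two constant multiples of a continuous proper weight \cite[Theorem~3.7.5]{RS}. Such a replacement changes neither the algebra nor, apart from the value of $C$, the conditions (C) and (H). So we may compute with $\omega$ itself.

\begin{theorem}\label{wordthm}
Let $G$ be non-compact and compactly generated, and let $\omega$ be as above. Then $\LG$ is weakly amenable if and only if both of the following hold:
\begin{enumerate}
\item[(i)] there is a compact set $Q$ such that $G=Z(z)Q$ for every $z\in G$;
\item[(ii)] $\liminf_{t\to\infty}e^{2\rho(t)}/t=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (i) says that any two conjugate elements are conjugate by an element of $Q$. By \eqref{kappa} it implies (C). Since $\Omega(k^n)\le e^{2\rho(n|k|)}$, condition (ii) implies \eqref{slow}. So sufficiency follows from Theorem~\ref{main}.

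Now let $\LG$ be weakly amenable. By Proposition~\ref{proper} there is an integer $N$ such that any conjugate elements $u,v$ with $|v|\le|u|$ are joined by a chain \eqref{chain} of cost less than $N\omega(u)/2$.

For fixed $s$ we have $\rho(s+t)-\rho(t)\to0$ as $t\to\infty$. By concavity, $\rho(s)+\rho(t)-\rho(s+t)$ increases in each variable. As $\rho$ is unbounded, this expression tends to infinity with $\min\{s,t\}$. Hence there is $m$ such that
\begin{equation}\label{short}
\omega(x)\omega(y)\le N\omega(xy)\quad\Longrightarrow\quad\min\{|x|,|y|\}\le m .
\end{equation}
Choose $L\ge2Nm$ such that $\rho(t)-\rho(t-2Nm)\le\log2$ for $t\ge L$.

Suppose that $|u|\ge L$, and put $u_0=u$ and $u_i=y_ix_i$. We claim that, for $i\le\min\{n,N\}$, $u_i$ is conjugate to $u$ by an element of length at most $im$. If this holds for $i-1$, then $|u_{i-1}|\ge|u|-2Nm$. So
\[
\omega(u)/2\le\omega(u_{i-1})\le\omega(x_i)\omega(y_i)<N\omega(u)/2\le N\omega(u_{i-1}).
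\]
By \eqref{short}, one of $x_i$ and $y_i^{-1}$ has length at most $m$. Each of them conjugates $u_{i-1}$ to $u_i$, which proves the claim. The display also shows that each of these steps costs at least $\omega(u)/2$. Therefore $n<N$, and $v$ is conjugate to $u$ by an element of length at most $Nm$. If instead $|u|<L$, the cost of the chain is at most $Ne^{\rho(L)}$, and this bounds $n$ and all the $|x_i|$. We have proved (i).

By (i), the conjugacy classes of $G$ are relatively compact. In a compactly generated group this implies that the commutator subgroup has compact closure $H$ \cite[Theorem~3.20]{GM}. Thus $G$ is an IN group, and $G/H$ is a non-compact, compactly generated Abelian group. So there is a non-zero continuous homomorphism $\Phi\colon G\to\bR$, and $\Phi(x)=O(|x|)$. If (ii) failed, $\Phi/\Omega$ would be bounded. On an IN group the existence of such a $\Phi$ excludes weak amenability \cite[Theorem~2.2]{SZ}.
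\end{proof}

In a finitely generated group the centre is the intersection of finitely many centralizers. This gives the following.

\begin{corollary}
Let $G$ be an infinite finitely generated group and $\alpha>0$. Then $\ell^1(G,(1+|x|)^\alpha)$ is weakly amenable if and only if $\alpha<1/2$ and the centre of $G$ has finite index.
\end{corollary}

\section{Free groups and related groups}\label{free}

Theorem~\ref{main} reduces the construction of weakly amenable algebras to the construction of cheap chains. We shall create such chains by declaring certain new elements to be short. The difficulty is that each new short element produces new pairs of short conjugates, which need chains in their turn. The following property of a group $G$ keeps these pairs under control.
\begin{enumerate}
\item[(S)] For every finite $W\subset G$ there is $p\in G$ such that the $2|W|$ elements $(wp)^{\pm1}$, $w\in W$, lie in distinct conjugacy classes, none of which meets $W$.
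\end{enumerate}

\begin{theorem}\label{exist}
Let $G$ be a countable group with property {\rm(S)}, and let $\theta\colon G\to[1,\infty)$ tend to infinity. Then there is a symmetric weight $\omega$ on $G$, tending to infinity, such that $1\le\omega\le4\theta$ and $\ell^1(G,\omega)$ is weakly amenable.
\end{theorem}

\begin{proof}
We construct finite symmetric sets $S_1,S_2,\dots\subset G$. A letter taken from $S_j$ is given the length $j$. Let $\ell_k(x)\in[0,\infty]$ be the least total length of a word representing $x$ whose letters are taken from $S_1,\dots,S_k$. In particular, $\ell_0(e)=0$ and $\ell_0=\infty$ elsewhere. Enumerate $G$ as $\{a_1,a_2,\dots\}$ and put $n_k=k\,16^k$.

Suppose that $S_1,\dots,S_{k-1}$ have been chosen. The set
\[
B_k=\{x:\ell_{k-1}(x)\le2k-1\}
\]
is finite. Take a finite set $F_k$ that contains
\begin{enumerate}
\item the unit and all $x$ with $\theta(x)\le4^k$;
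\item the powers $a_1^{n_k},\dots,a_k^{n_k}$;
\item for each ordered pair $(u,v)$ of conjugate elements of $B_k$, the elements $u^{-1}$, $g^{-1}$ and $g^{-1}u^{-1}$, for one $g$ with $u^g=v$.
\end{enumerate}
Let $p_k$ be given by (S) for the set $W_k=B_kB_kF_k$, which contains $B_k$. Define
\[
S_k=F_kp_k\cup(F_kp_k)^{-1}.
\]

Now put $\ell=\inf_k\ell_k$ and $\omega=2^\ell$. If $a\in F_k$, then $a=(ap_k)p_k^{-1}$, so $\omega(a)\le4^k$. By (1), $\omega$ is finite and $\omega\le4\theta$. It is clearly a symmetric weight. For each integer $R\ge0$ the set $\{\ell\le R\}=\{\ell_R\le R\}$ is finite, so $\omega$ tends to infinity. By (2), $\Omega(a_j^{n_k})\le16^k=n_k/k$ for $k\ge j$. Hence \eqref{slow} holds, and with it (H).

It remains to verify (C). Let $d$ be defined by the final weight $\omega$. We prove the following statement by induction on $k$:
\begin{equation}\label{Pk}
\begin{gathered}
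\text{if $u,v$ are conjugate and }R=\max\{\ell_k(u),\ell_k(v)\}\le2k-1,\\
\text{then }d(u,v)\le8\cdot2^R.
\end{gathered}
\end{equation}
It is vacuous for $k=0$. Let $k\ge1$ and write $p=p_k$.

Call an element $x$ with $\ell_k(x)\le2k-1$ \emph{old} if $\ell_k(x)=\ell_{k-1}(x)$, and \emph{new} otherwise. Old elements belong to $B_k$. A shortest word for a new element $x$ contains exactly one letter from $S_k$, since two such letters would have total length $2k$. Hence
\[
x=(b\,ap\,b')^{\varepsilon},\qquad\ell_k(x)=\ell_{k-1}(b)+k+\ell_{k-1}(b'),
\]
with $\varepsilon=\pm1$, $a\in F_k$ and $b,b'\in B_k$. Interchange the two factors $(bap)^\varepsilon$ and $(b')^\varepsilon$ of $x$. This gives
\begin{equation}\label{new}
d\bigl(x,(wp)^\varepsilon\bigr)\le\omega(bap)\omega(b')\le2^{\ell_k(x)},\qquad w=b'ba\in W_k .
\end{equation}
By the choice of $p$, no new element is conjugate to an old one, and conjugate new elements have the same $w$ and the same $\varepsilon$. So there are three cases.

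If $u$ and $v$ are both new, then $d(u,v)\le2\cdot2^R$ by \eqref{new}. If both are old and $R\le2k-3$, the induction hypothesis applies. Finally, let both be old and $R\ge2k-2$. With $g$ as in (3) we have
\[
u=p\cdot(p^{-1}u),\qquad v=(g^{-1}p)\cdot(p^{-1}ug).
\]
All four factors lie in $S_k$. In both products, interchanging the factors yields $p^{-1}up$. Therefore $d(u,v)\le2\cdot4^k\le8\cdot2^R$. This proves \eqref{Pk}.

For given conjugate elements $u,v$, the functions $\ell_k$ and $\ell$ agree at $u$ and $v$ once $k$ is large. So $d(u,v)\le8\max\{\omega(u),\omega(v)\}$, and Theorem~\ref{main} applies.
\end{proof}

\begin{proposition}\label{Sgroups}
The following groups have property {\rm(S)}:
\begin{enumerate}
\item[(a)] non-Abelian free groups;
\item[(b)] countable acylindrically hyperbolic groups with no non-trivial finite normal subgroup;
\item[(c)] Zariski dense subgroups of $SL_n(\bC)$, $n\ge3$;
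\item[(d)] the integer Heisenberg group.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a non-empty finite subset of the group.

(a) Let $a,b$ be two of the free generators, let $m$ bound the lengths of the words in $W$, and take $p=a^Nb^N$ with $N>2m$. Write $w\in W$ in reduced form as $b^iw_0a^j$, where $w_0$ neither begins with $b^{\pm1}$ nor ends with $a^{\pm1}$. Then $wp$ is conjugate to the cyclically reduced word $w_0a^{N+j}b^{N+i}$. The last two syllables have positive exponents, and they are the only syllables of length greater than $m$. So the cyclic word determines $w$. It also differs from the cyclic words of all $(w'p)^{-1}$ and all $w'^{\pm1}$ with $w'\in W$.

(b) Fix a non-elementary acylindrical action of $G$ on a hyperbolic space $X$; see \cite{Os}. For a non-elementary subgroup $\Gamma$, the pointwise stabilizer $E(\Gamma)$ of its limit set is finite and is normalized by $\Gamma$. We use the following case of a theorem of Maher and Tiozzo \cite[Theorem~1.4]{MT}. Let $\mu$ be a probability measure whose support is finite, symmetric, and generates a non-elementary subgroup $\Gamma$ with $E(\Gamma)=\{e\}$. Let $\xi_n$ be the position of the $\mu$-random walk at time $n$. Then for each $R$, with probability tending to $1$, every non-trivial element of the normal closure $\la\!\la\xi_n\ra\!\ra$ in $G$ moves every point of $X$ by at least $R$.

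Along an increasing sequence of finitely generated non-elementary subgroups exhausting $G$, the finite groups $E(\Gamma)$ decrease. Their eventual value is normal in $G$, hence trivial. So the theorem applies whenever the support of $\mu$ is a sufficiently large finite symmetric set. We choose this set to contain $W$.

By \cite{BF}, $G$ has a non-zero homogeneous quasimorphism $\phi$. Let $\Delta$ be its defect. Include in the support an element $h$ with $\phi(h)>\Delta$, and give $h$ so much mass that $\int\phi\,d\mu>\Delta$. By the law of large numbers, $\phi(\xi_n)\to\infty$ almost surely.

For $w\in W$, the law of $w\xi_n$ is at most $\mu(w)^{-1}$ times the law of $\xi_{n+1}$. Consequently, for large $n$ some value $p$ of $\xi_n$ satisfies
\[
\la\!\la wp\ra\!\ra\cap WW^{-1}=\{e\},\qquad\phi(wp)>\max_W|\phi|\qquad(w\in W).
\]
If $w'p$ is conjugate to $wp$ with $w'\in W$, then $w'w^{-1}\in\la\!\la wp\ra\!\ra$, so $w'=w$. The remaining conjugacies are excluded because $\phi$ is an odd class function.

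(c) For $w,w'\in W$ consider the following regular functions of $p\in SL_n(\bC)$:
\begin{gather*}
\operatorname{tr}(wp)-\operatorname{tr}(w'p)\ \ (w\ne w'),\qquad
\operatorname{tr}(wp)-\operatorname{tr}((w'p)^{-1}),\\
\operatorname{tr}((wp)^{\pm1})-\operatorname{tr}(w').
\end{gather*}
None of them vanishes identically. For the first, this is because $SL_n(\bC)$ spans $M_n(\bC)$. For the second, replace $p$ by $\zeta p$, where $\zeta^n=1\ne\zeta^2$. For the third it is clear. Since $SL_n(\bC)$ is irreducible, the product of these functions is non-zero at some $p$ in the given subgroup.

(d) Write the product on $\bZ^3$ as $(u,v,w)(a,b,c)=(u+a,v+b,w+c+ub)$. The class of $(a,b,c)$ is determined by $a$, $b$ and the residue of $c$ modulo $\gcd(a,b)$. Let $(u_i,v_i)$ be the distinct pairs of first two coordinates that occur in $W$. Choose distinct primes $q_i$ larger than all differences of third coordinates in $W$. By the Chinese remainder theorem there are arbitrarily large $a,b$ such that $q_i$ divides $a+u_i$ and $b+v_i$ for every $i$. For large $a$, the element $p=(a,b,0)$ has the required property.
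\end{proof}

\begin{corollary}\label{F2}
Each of the following groups has a symmetric weight $\omega$, tending to infinity, for which $\ell^1(G,\omega)$ is weakly amenable: $\bF_2$, every non-elementary torsion-free hyperbolic group, $SL_n(\bZ)$ for $n\ge3$, and the integer Heisenberg group.
\end{corollary}

\section{Beurling algebras of quotient groups and of products}\label{hered}

Let $\omega\ge1$ and let $H$ be a closed normal subgroup of $G$. The weight induced on $G/H$ is $\hat\omega(xH)=\inf_{h\in H}\omega(xh)$. Several sufficient conditions for $L^1(G/H,\hat\omega)$ to inherit weak amenability are given in \cite[Section~4]{SZ}. By \cite[Proposition~4.2]{SZ}, a result of Gr\o nb\ae k, inheritance is equivalent to the trace extension property of the kernel of $\LG\to L^1(G/H,\hat\omega)$. Whether this kernel always has that property was left open there. We answer this with the help of the infinite dihedral group
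\[
D_\infty=\la t,s\mid s^2=e,\ sts=t^{-1}\ra ,
\]
which also shows that (S) cannot be dropped from Theorem~\ref{exist}.

\begin{proposition}\label{dihedral}
If $\omega$ is a symmetric weight on $D_\infty$ that tends to infinity, then $\ell^1(D_\infty,\omega)$ is not weakly amenable.
\end{proposition}

\begin{proof}
We assume (C) and show that (H) fails at $t$. Put $w(n)=\omega(t^n)\ge1$. Then $\omega(t^ns)$ and $w(n)$ agree up to a factor $\omega(s)$.

If $xy$ is a reflection, then $\{x,y\}=\{t^as,t^b\}$ and $\{xy,yx\}=\{t^{a+b}s,t^{a-b}s\}$ for some integers $a,b$. Let $m$ be whichever of $a,b$ has the smaller value of $w$. Then
\[
\bigl||a+b|-|a-b|\bigr|\le2|m|,\qquad w(m)^2\le\omega(s)\,\omega(x)\omega(y).
\]
For even $n$ the element $t^ns$ is conjugate to $s$. So (C) provides integers $m_1,\dots,m_r$ with
\begin{equation}\label{split}
|n|\le2\sum_i|m_i|,\qquad\sum_iw(m_i)^2\le C_1w(n),
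\end{equation}
where $C_1$ does not depend on $n$. After increasing $C_1$, the same is true for odd $n$: use $n-1$ and add the term $m_i=1$.

Choose $K$ such that $|n|\le Kw(n)^2$ on the finite set $\{w\le2C_1\}$. We show by induction on the value $w(n)$ that this inequality holds for all $n$. The induction is legitimate because $w$ tends to infinity. If $w(n)>2C_1$, then $w(m_i)<w(n)$ in \eqref{split}, and therefore
\[
|n|\le2K\sum_iw(m_i)^2\le2KC_1w(n)\le Kw(n)^2.
\]

By \eqref{kappa} there is now $\varepsilon>0$ such that $\kappa(t^{\pm1},x)\ge\varepsilon|b|$ whenever $x\in\{t^b,t^bs\}$. As $C_t=\{t,t^{-1}\}$, it follows that $\|t^n\|_t\ge\varepsilon|n|$. The homomorphism $t^n\mapsto\varepsilon n$ on $Z(t)=\la t\ra$ violates (H).
\end{proof}

\begin{theorem}
There are a weight $\omega\ge1$ on $\bF_2$ and a normal subgroup $H$ such that $\ell^1(\bF_2,\omega)$ is weakly amenable and $\ell^1(\bF_2/H,\hat\omega)$ is not.
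\end{theorem}

\begin{proof}
Take $\omega$ from Corollary~\ref{F2}, and let $H$ be the kernel of a homomorphism from $\bF_2$ onto $D_\infty$. The weight $\hat\omega$ is symmetric. It tends to infinity, because $\{\hat\omega<T\}$ is the image of the finite set $\{\omega<T\}$. Apply Proposition~\ref{dihedral}.
\end{proof}

We turn to tensor products. For weights bounded away from zero, the ``only if'' part of the next theorem is \cite[Proposition~4.9]{SZ}. The ``if'' part was known for Abelian groups \cite{Zh} and was posed as an open question in \cite{SZ}.

\begin{theorem}
Let $\omega_i$ be a weight on a locally compact group $G_i$, and let $A_i=L^1(G_i,\omega_i)$ $(i=1,2)$. Then $A_1\widehat\otimes A_2=L^1(G_1\times G_2,\omega_1\times\omega_2)$ is weakly amenable if and only if $A_1$ and $A_2$ are weakly amenable.
\end{theorem}

\begin{proof}
Let $A_1$ and $A_2$ be weakly amenable, and let $D$ be a bounded derivation from $A_1\widehat\otimes A_2$ into its dual. For $h\in A_2$ the formula
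\[
\la b,\Delta_h\mu\ra=\la b\otimes h,\tilde D(\mu\otimes\delta_e)\ra
\]
defines a derivation $\Delta_h\colon M(G_1,\omega_1)\to A_1^*$ of norm $O(\|h\|)$. It is the unique extension of its restriction to $A_1$. By Lemma~\ref{innerlemma} there is $K$, independent of $x$, $b$ and $h$, such that
\[
|\la b\otimes h,\tilde D\delta_{(x,e)}\ra|\le K\|h\|\int|b(y)|\bigl(\omega_1(xy)+\omega_1(yx)\bigr)\,dy .
\]
Since a projective tensor product of $L^1$-spaces is the $L^1$-space of the product, this means that
\[
|c_{(x,e)}(z_1,z_2)|\le K\bigl(\omega_1(z_1)+\omega_1(z_1^x)\bigr)\omega_2(z_2)\quad(\text{locally a.e.}).
\]
After increasing $K$, the analogous estimate holds in the second variable.

Fix $x=(x_1,x_2)$, and put $s_i=\omega_i(z_i)$ and $t_i=\omega_i(z_i^{x_i})$. Apply \eqref{cx} to the two factorizations $x=(x_1,e)(e,x_2)=(e,x_2)(x_1,e)$. We get
\[
|c_x(z_1,z_2)|\le K\bigl(s_1s_2+t_1t_2+2\min\{t_1s_2,\,s_1t_2\}\bigr)\le2K(s_1s_2+t_1t_2),
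\]
because the minimum is at most $(s_1s_2t_1t_2)^{1/2}$. This is condition (iii) of Lemma~\ref{innerlemma}, so $D$ is inner.

Conversely, let the tensor product be weakly amenable, and let $c$ be the cocycle of a bounded derivation $A_1\to A_1^*$. Let $r$ be the spectral radius of $\omega_2$. It is a class function with $0<r\le\omega_2$, so $c(z_1,x_1)r(z_2)$ is the cocycle of a bounded derivation of the tensor product. By Lemma~\ref{innerlemma},
\[
|c(z_1,x_1)|\,r(z_2)\le K\bigl(\omega_1(z_1)\omega_2(z_2)+\omega_1(z_1^{x_1})\omega_2(z_2^{x_2})\bigr)\quad(\text{locally a.e.}).
\]
Integrate over $(z_2,x_2)$ in a compact neighbourhood of $(e,e)$. The result is condition (ii) of Lemma~\ref{innerlemma} for $c$. So $A_1$ is weakly amenable, and by symmetry so is $A_2$.
\end{proof}

\end{document}
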